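\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\act}{\mathcal{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Tails}{\mathit{Tails}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
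\newcommand{\DB}{\textsc{Det-BPA-Bisim}}

\title{Bisimilarity on Deterministic Basic Process Algebra\\ is in PTime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hirshfeld, Jerrum, Moller (1996) gave a polynomial-time algorithm for
bisimilarity of normed processes in Basic Process Algebra (BPA). Without
normedness the problem is \ExpTime-hard (Kiefer, 2013), but the reduction
relies on nondeterminism. For deterministic BPA processes, i.e.\ for simple
grammars whose nonterminals need not terminate, the best known algorithm
takes exponential time (Po\c{c}as, Silva, Vasconcelos, 2026). Here we show
that this problem is in \PTime, and thus \PTime-complete. The algorithm keeps
a basis in the form of a small graph whose edges carry compressed strings.
Each failed attempt to verify the graph either refutes bisimilarity, makes one
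of polynomially many structural changes, or shortens an edge label by a
constant factor.

It follows that we can decide in polynomial time whether an arbitrary BPA
process is deterministic up to bisimilarity and, if so, whether it is
bisimilar to any other given BPA process, and whether it is regular.
\end{abstract}

\noindent
\emph{Key words and phrases:} bisimulation equivalence, basic process algebra,
simple grammars, compressed strings, complexity.

\section{Introduction}

Basic Process Algebra (BPA) describes the sequential processes that arise from
leftmost derivations in context-free grammars. Equivalence checking for this
class began with its deterministic members: Korenjak and Hopcroft~\cite{KH66}
decided language equivalence of \emph{simple grammars}, and
Caucal~\cite{Cau86} dealt with their infinite behaviour. For nondeterministic
systems the appropriate equivalence is bisimilarity. Its decidability was
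proved by Baeten, Bergstra, Klop~\cite{BBK93} for \emph{normed} systems, where
every nonterminal can terminate, and by Christensen, H\"uttel,
Stirling~\cite{CHS95} in general. Hirshfeld, Jerrum, Moller~\cite{HJM96}
placed the normed case in \PTime. For the general case, Burkart, Caucal,
Steffen~\cite{BCS95} gave an elementary procedure, and Jan\v{c}ar~\cite{Jan13}
proved membership in 2-\ExpTime.

Kiefer's \ExpTime\ lower bound~\cite{Kie13} shows that normedness cannot simply
be dropped from~\cite{HJM96}. His reduction, however, also uses nondeterminism,
and this leaves the question whether nontermination alone makes the problem
hard. The question has a practical side, since equivalence of context-free
session types~\cite{TV16} is checked by a translation to deterministic BPA
systems that are not normed. Costa et al.~\cite{CMPV22} pointed out that a
polynomial-time algorithm for such systems is not excluded. Po\c{c}as, Silva,
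Vasconcelos~\cite{PSV26} recently gave an algorithm that is polynomial in the
size of the system and in the largest norm. This suffices for their session
types, but norms can be exponential, so the bound for deterministic BPA has
remained \ExpTime.

Here we prove that bisimilarity on deterministic BPA is in \PTime, with no
restriction on the norms. The problem is thus \PTime-complete. We also show
that it is enough for \emph{one} of the two processes to be deterministic, and
only up to bisimilarity.

The difficulty is that unnormed systems have equations $A\sigma\sim B\tau$
which hold only for particular tails $\sigma,\tau$. One proof may need such
equations at exponentially many places of an exponentially long string, and
the tails are not known in advance. Three of our ingredients come from earlier
work. As in~\cite{HJM96}, equations that hold for all tails are used to
rewrite strings into compressed strings of primes. As in~\cite{PSV26}, we use
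that the tails in the remaining equations are unique, and we build a basis
from the consequences of the input pair. Finally, we handle compressed strings
by Je\.z's recompression~\cite{Jez14,Jez15}. The new points are the
representation of the basis as a graph with compressed edge labels, and a rule
for repairing this graph that converges in polynomially many rounds. The
operations on the graph resemble Stallings foldings~\cite{Sta83}, which
Linton~\cite{Lin21} adapted to compressed labels for a fixed number of
generators.

Section~\ref{sec:prelim} fixes the notation and states the main theorem, which
is proved in Section~\ref{sec:proof}. Section~\ref{sec:det} derives the
consequences for arbitrary BPA systems. Section~\ref{sec:remarks} discusses
the limits of the method.

\section{Preliminaries}\label{sec:prelim}

We write $\varepsilon$ for the empty string and $|u|$ for the length of $u$. A
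\emph{factor} of a string is a contiguous part of it. A set of strings is a
\emph{prefix code} if none of its elements is a proper prefix of another. A
\emph{regular string} is either finite or of the form $uv^\omega=uvvv\cdots$
with finite $u,v$. A concatenation $uv$ with infinite $u$ means just $u$.

\subsubsection*{Compressed strings}

A \emph{compressed string} is a finite string given by a straight-line
program, i.e.\ by an acyclic context-free grammar with one rule for each
nonterminal. Its length can be exponential in the size of the program. We rely
on two published facts about compressed strings. In the first, the only
nontrivial part is the equality test~\cite{Pla94}, from which longest common
prefixes are obtained by binary search.

\begin{fact}\label{fact:ops}
For compressed strings we can compute in polynomial time the length, the
reversal, concatenations, powers with exponents in binary, factors given by
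their positions, and longest common prefixes.
\end{fact}

\begin{fact}[Recompression; \cite{Jez15}, {\cite[Sec.~3.1 and Thm.~2]{I17}}]
\label{fact:recomp}
For a compressed string $u\neq\varepsilon$ there is a sequence
$u=u_0,u_1,\dots,u_H$ with $|u_H|=1$ and $H=O(\log|u|)$, where each $u_{j+1}$
arises from $u_j$ in one of two ways:
\begin{enumerate}[\em(a)]
\item every maximal factor $c^k$ with $k\geq2$ is replaced with a fresh symbol;
\item the symbols of $u_j$ are partitioned into two sets, and every factor $cd$
with $c$ in the first set and $d$ in the second set is replaced with a fresh
symbol.
\end{enumerate}
Equal factors are replaced with equal symbols. The list of all fresh symbols
$s$, with their rules $s\to c^k$ or $s\to cd$, can be computed from the program
for $u$ in polynomial time.
\end{fact}

\subsubsection*{BPA processes}

A \emph{BPA system} $\calG=(\calN,\act,\calR)$ consists of finite sets of
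\emph{nonterminals}, \emph{actions}, and \emph{rules} $A\gt{a}\alpha$, where
$A\in\calN$, $a\in\act$, $\alpha\in\calN^*$. It is \emph{deterministic} if it
has at most one such rule for each pair $(A,a)$. The \emph{states} are the
regular strings over $\calN$. A rule $A\gt{a}\alpha$ yields the transition
$A\sigma\gt{a}\alpha\sigma$ for every state $\sigma$, and $\gt{w}$ is defined
for $w\in\act^*$ by composing transitions. We put
\[
\Tr(\sigma)=\{w\mid \sigma\gt{w}\tau\text{ for some }\tau\},\qquad
L(\sigma)=\{w\mid \sigma\gt{w}\varepsilon\}.
\]
A state $\sigma$ is \emph{normed} if $L(\sigma)\neq\emptyset$. Its \emph{norm}
$\|\sigma\|$ is then the length of a shortest word in $L(\sigma)$. The normed
nonterminals and their norms can be computed in polynomial time, and the norms
are at most exponential in the size of $\calG$~\cite[Prop.~3.6]{Jan13}.

\subsubsection*{Bisimilarity problem for deterministic BPA}

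A relation on states is a \emph{bisimulation} if, for each related pair, every
transition of either state is matched by a transition of the other state with
the same action, so that the resulting states are related. \emph{Bisimilarity}
$\sim$ is the greatest bisimulation. Its approximants are defined as follows:
$\sim_0$ relates all states, and $\sim_{k+1}$ relates the pairs whose
transitions can be matched with results in $\sim_k$. We also write
$\sim_\omega$ for $\sim$. In a deterministic system we have $\sigma\sim\tau$
iff $\Tr(\sigma)=\Tr(\tau)$.

The problem \DB\ asks, for a deterministic BPA system and finite strings
$\alpha,\beta$ of nonterminals, whether $\alpha\sim\beta$.

\begin{thm}\label{th:main}
\DB\ is decidable in polynomial time. It is \PTime-complete.
\end{thm}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Hardness is immediate from the \PTime-completeness of emptiness for
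context-free grammars~\cite{JL76}. We erase the terminals of a given grammar,
give each rule its own action, and add a fresh nonterminal $D$ with a rule
$D\gt{d}D$. The start symbol $S$ then satisfies $S\sim SD$ iff it generates no
word.

The rest of the section concerns the upper bound.
Subsection~\ref{subsec:notions} analyses the equations $A\sigma\sim B\tau$.
Subsection~\ref{subsec:alg} presents the algorithm and shows that it accepts
only positive instances. Subsection~\ref{subsec:compl} shows that it accepts
all of them and runs in polynomial time, using a lemma on compressed strings
whose proof is in Subsection~\ref{subsec:read}.

\subsection{Useful notions and their properties}\label{subsec:notions}

We start with a standard normalization (cf.~\cite{Jan13}). Let $d$ be a fresh
action and $D$ a fresh nonterminal. We add the rule $A\gt{d}A$ for each
nonterminal $A$ that has no rule, including $D$. Passing from $\alpha,\beta$ to
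$\alpha D,\beta D$ then only attaches a $d$-loop to each state without
transitions, which does not affect bisimilarity. Finally we add fresh
nonterminals $X,Y$ with rules $X\gt{d}\alpha D$ and $Y\gt{d}\beta D$.

\medskip\noindent
\emph{Convention.} From now on every nonterminal has a rule, and the question
is whether $X\sim Y$ for two \emph{unnormed} nonterminals $X,Y$. In this
section the system is deterministic.

\medskip
We use the following facts freely~\cite[Props.~3.1 and~3.4]{Jan13}. Each
$\sim_k$, $k\in\Nat\cup\{\omega\}$, is a congruence with respect to
concatenation, and $\sim$ is the intersection of all $\sim_k$ with $k\in\Nat$.
If $\sigma$ is unnormed then $\sigma\tau\sim\sigma$. If
$\sigma\sim\gamma\sigma$ and $\gamma\neq\varepsilon$ then
$\sigma\sim\gamma^\omega$. A state bisimilar to a normed state is normed and
has the same norm.

We order $\act^*$ by length, and words of equal length lexicographically. The
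least word of a product $PQ$ of nonempty sets is then the product of the least
words of $P$ and $Q$. For a normed string $\rho$ let $w_\rho$ be the least word
of $L(\rho)$. Let $\Delta(\sigma,\tau)$ be the symmetric difference of
$\Tr(\sigma)$ and $\Tr(\tau)$.

\begin{prop}\label{prop:cancel}
Let $\rho,\rho'$ be finite strings and $\sigma,\tau$ states.
\begin{enumerate}[\em(1)]
\item $\Delta(\rho\sigma,\rho\tau)=L(\rho)\,\Delta(\sigma,\tau)$. Hence
$\rho\sigma\sim\rho\tau$ implies $\sigma\sim\tau$ if $\rho$ is normed.
\item If $L(\rho)=L(\rho')$ and $\rho\sigma\sim\rho'\sigma$ then
$\rho\sim\rho'$.
\item If $\rho\sigma\sim\rho'\sigma$, $\rho\tau\sim\rho'\tau$, and
$\sigma\not\sim\tau$, then $L(\rho)=L(\rho')$ and $\rho\sim\rho'$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\Tr(\rho\sigma)=\Tr(\rho)\cup L(\rho)\Tr(\sigma)$ and
$L(\rho)\subseteq\Tr(\rho)$. By determinism, no word of $\Tr(\rho)$ has a
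proper prefix in $L(\rho)$; in particular $L(\rho)$ is a prefix code. This
gives~(1). It also gives~(2), since $\Tr(\rho)$ arises from $\Tr(\rho\sigma)$
by deleting the words that have a proper prefix in $L(\rho)$.

(3) By (1) we have $L(\rho)\Delta=L(\rho')\Delta$, where
$\Delta=\Delta(\sigma,\tau)\neq\emptyset$. Suppose that $L(\rho)\neq L(\rho')$,
and let $w$ be the least word that lies in exactly one of these sets, say in
$L(\rho)$. Let $v$ be the least word of $\Delta$. Then $wv=w'v'$ for some
$w'\in L(\rho')$ and $v'\in\Delta$. Since $|v'|\geq|v|$ and $w'\neq w$, the word
$w'$ is a proper prefix of $w$. So $w'\notin L(\rho)$, contrary to the choice of
$w$. Thus $L(\rho)=L(\rho')$, and (2) applies.
\end{proof}

We refer to the second part of Point 1 as \emph{cancellation}. We fix a linear
order $<$ on the normed nonterminals such that $A<B$ implies
$\|A\|\leq\|B\|$.

\begin{defi}
For normed $A<B$, let $\gamma_{AB}$ be the string reached from $B$ by the
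prefix of $w_B$ of length $\|A\|$. The pair $(A,B)$ is \emph{aligned} if
$L(B)=L(A\gamma_{AB})$.
\end{defi}

Note that $\|A\gamma_{AB}\|=\|B\|$, so every nonterminal in $A\gamma_{AB}$ is
smaller than $B$.

\begin{prop}\label{prop:aligned}
In polynomial time we can compute the strings $\gamma_{AB}$, in uncompressed
form, and decide which pairs are aligned.
\end{prop}

\begin{proof}
For normed $C$ we have $w_C=a\,w_\alpha$, where $C\gt{a}\alpha$ is the rule with
the least action among those satisfying $\|\alpha\|=\|C\|-1$. We start with the
string $B$ and with $k=\|A\|$, and repeat the following while $k>0$. If the
first nonterminal $C$ satisfies $\|C\|\leq k$, we delete it and subtract
$\|C\|$ from $k$. Otherwise we rewrite $C$ by the above rule and subtract $1$.
The rewritten nonterminals have strictly decreasing norms, so there are at most
$|\calN|$ rewritings. The result is $\gamma_{AB}$.

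Now remove the unnormed nonterminals and all rules that contain them. This does
not change $L(\rho)$ for normed $\rho$. In the resulting normed deterministic
system $\Tr(\rho)$ is the set of prefixes of words in $L(\rho)$, so two finite
strings are bisimilar iff their languages are equal. Bisimilarity in normed BPA
systems is decidable in polynomial time~\cite{HJM96}.
\end{proof}

The next lemma is a variant of the description of the solutions of
$A\sigma\sim B\tau$ in~\cite{PSV26}. It matters for us that the case
distinction is given by alignment, and is thus known before we start.

\begin{lem}\label{lem:heads}
Let $A<B$ be normed nonterminals and let $A\sigma\sim B\tau$.
\begin{enumerate}[\em(1)]
\item If $(A,B)$ is aligned then $B\sim A\gamma_{AB}$.
\item If $(A,B)$ is not aligned and $A\sigma'\sim B\tau'$ then
$A\sigma\sim A\sigma'$.
\item If $\sigma$ and $\tau$ are normed then $(A,B)$ is aligned.
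\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=\gamma_{AB}$. If $w_A$ is a prefix of $w_B$, then performing $w_A$
on both sides gives $\sigma\sim\gamma\tau$, and thus $A\gamma\tau\sim B\tau$.

(1) Here $w_B=w_Aw_\gamma$. Hence $A\gamma\tau\sim B\tau$, and
Prop.~\ref{prop:cancel}(2) applies.

(2) Suppose that $A\sigma\not\sim A\sigma'$. Then $\tau\not\sim\tau'$, and
\[
L(A)\,\Delta(\sigma,\sigma')=\Delta(A\sigma,A\sigma')
=\Delta(B\tau,B\tau')=L(B)\,\Delta(\tau,\tau')\neq\emptyset .
\]
The least word of this set starts both with $w_A$ and with $w_B$, so $w_A$ is a
prefix of $w_B$. Hence $A\gamma\tau\sim B\tau$ and $A\gamma\tau'\sim B\tau'$.
By Prop.~\ref{prop:cancel}(3) the pair is aligned, a contradiction.

(3) We also have $A\sigma A\sim B\tau A$, while $A\sigma$ and $A\sigma A$ have
different norms. By (2) the pair must be aligned.
\end{proof}

\begin{exa}\label{ex:main}
Consider the rules $A\gt{a}\varepsilon$, $A\gt{b}U$, $B\gt{b}\varepsilon$,
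$B\gt{a}U$, $U\gt{a}U$, $U\gt{b}U$. Then $A\sigma\sim B\tau$ iff
$\sigma\sim\tau\sim U$. Put $A_0=A$ and add the rules
$A_{i+1}\gt{a}A_0A_1\cdots A_i$ and $A_{i+1}\gt{b}U$; define $B_i$
symmetrically. Then $A_i\sim A^{2^i}$ and $B_i\sim B^{2^i}$. A proof of
$A^{2^n}U\sim B^{2^n}U$ that removes one pair of leading nonterminals at a time
has $2^n$ steps. The algorithm below can record all these steps by one vertex
with two loops, labelled $A$ and $B$.
\end{exa}

\subsection{Algorithm deciding \DB, based on diagrams}\label{subsec:alg}

The algorithm maintains a splitting, which records equations valid for all
tails, and a diagram, which records equations between unnormed states.

\begin{defi}
A \emph{splitting} is a set $\calS$ of aligned pairs $(A,B)$ in which no $B$
occurs twice as the second component. A normed nonterminal that does not occur
as a second component is a \emph{prime}. The homomorphism $g$ from normed
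strings to strings of primes is given by $g(B)=B$ for primes $B$, and by
$g(B)=g(A\gamma_{AB})$ for $(A,B)\in\calS$.
\end{defi}

The recursion descends in the order $<$, so it is a straight-line program of
polynomial size. We have $|g(\rho)|\leq\|g(\rho)\|=\|\rho\|$.

\begin{defi}
A \emph{diagram} $\calD$ for $\calS$ is a finite directed graph, together with
a map $\loc$ from the unnormed nonterminals to its vertices. Its edges are
triples $(x,\lambda,y)$, where the \emph{label} $\lambda$ is a nonempty string
of primes. A \emph{term} is an expression $\mu\cdot y$, where $\mu$ is a finite
string of primes and $y$ is a vertex. The \emph{presentations} of a vertex $x$
are the nonterminals $U$ with $\loc(U)=x$ and the terms $\lambda\cdot y$ for
the edges $(x,\lambda,y)$. We require that
\begin{itemize}
\item each vertex has at least one presentation, and
\item the labels of different edges leaving the same vertex start with
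different primes.
\end{itemize}
\end{defi}

A vertex stands for a state, and its presentations are different ways to write
that state. Formally, a \emph{valuation} $\val$ maps the vertices to states,
and we put $\sem{U}=U$ and $\sem{\mu\cdot y}=\mu\,\val(y)$. For
$k\in\Nat\cup\{\omega\}$ we say that $(\calS,\calD,\val)$ is
\emph{$k$-correct} if
\begin{itemize}
\item $B\sim_k A\gamma_{AB}$ for all $(A,B)\in\calS$, and
\item $\val(x)\sim_k\sem{p}$ for all vertices $x$ and all presentations $p$ of
$x$.
\end{itemize}

We next describe transitions in the language of terms. An unnormed finite
string can be written as $\alpha=\alpha'U\alpha''$, where $\alpha'$ is normed
and $U$ is an unnormed nonterminal; we put
$\langle\alpha\rangle=g(\alpha')\cdot\loc(U)$. A presentation $p$ is either
some $U$ or of the form $A\lambda\cdot y$. It \emph{enables} an action $a$ if
$U$, respectively $A$, has a rule with this action. If $\alpha$ is the
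right-hand side of that rule, we define the term
\[
p^a=\begin{cases}
\langle\alpha\rangle & \text{if $\alpha$ is unnormed (as it always is for $p=U$)},\\
g(\alpha)\lambda\cdot y & \text{if $\alpha$ is normed.}
\end{cases}
\]
The label of a path is the concatenation of the labels of its edges; the empty
path is allowed. Two terms are \emph{joined} if they can be written as
$\kappa\mu_1\cdot y_1$ and $\kappa\mu_2\cdot y_2$, where $\mu_1$ and $\mu_2$
label paths from a common vertex to $y_1$ and $y_2$, respectively.

\begin{prop}\label{prop:correct}
If $(\calS,\calD,\val)$ is $k$-correct then the following holds.
\begin{enumerate}[\em(1)]
\item $\rho\sim_k g(\rho)$ for normed $\rho$, and
$\alpha\sim_k\sem{\langle\alpha\rangle}$ for finite unnormed $\alpha$.
\item If $p$ is a presentation and $\sem{p}\gt{a}\sigma$, then
$\sigma\sim_k\sem{p^a}$.
\item If $\mu$ labels a path from $x$ to $y$ then
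$\val(x)\sim_k\mu\,\val(y)$. Hence $\sem{t_1}\sim_k\sem{t_2}$ for joined terms
$t_1,t_2$.
\end{enumerate}
\end{prop}

\begin{proof}
All points follow from $\sim_k$ being a congruence. The first claim of (1) is
by induction on the order $<$, and the second uses
$\alpha'U\alpha''\sim\alpha'U$. Point 2 follows from Point 1, and Point 3 is by
induction on the path.
\end{proof}

\begin{defi}\label{def:closed}
The pair $(\calS,\calD)$ is \emph{closed} if two conditions hold.
\begin{enumerate}[(C1)]
\item For each $(A,B)\in\calS$, the nonterminals $A$ and $B$ enable the same
actions. For all rules $A\gt{a}\alpha$ and $B\gt{a}\beta$, either $\alpha,\beta$
are both normed and $g(\alpha\gamma_{AB})=g(\beta)$, or they are both unnormed
and $\langle\alpha\rangle,\langle\beta\rangle$ are joined.
\item Any two presentations $p,q$ of the same vertex enable the same actions,
and $p^a,q^a$ are joined for each such action $a$.
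\end{enumerate}
\end{defi}

\begin{prop}\label{prop:closed}
If $(\calS,\calD)$ is closed and $\loc(X)=\loc(Y)$, then $X\sim Y$.
\end{prop}

\begin{proof}
Choose one presentation $p_x$ of each vertex $x$. Following the chosen
presentations from $x$, we either arrive at an unnormed nonterminal or run into
a cycle. This spells a regular string $\val(x)$, and we have
$\val(x)=\sem{p_x}$ for all $x$.

We show by induction that $(\calS,\calD,\val)$ is $k$-correct for all
$k\in\Nat$. The case $k=0$ is trivial. Assume $k$-correctness. By (C1) and
Prop.~\ref{prop:correct}(1,3), the $a$-successors of $B$ and $A\gamma_{AB}$ are
related by $\sim_k$ for all $(A,B)\in\calS$; hence $B\sim_{k+1}A\gamma_{AB}$.
By (C2) and Prop.~\ref{prop:correct}(2,3) we similarly get
$\sem{p_x}\sim_{k+1}\sem{q}$ for each presentation $q$ of $x$. This is
$(k{+}1)$-correctness. Since $X$ and $Y$ are presentations of one vertex,
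$X\sim_kY$ for all $k$.
\end{proof}

The algorithm searches for a closed pair. It starts with $\calS=\emptyset$ and
with the \emph{initial diagram}, which has no edges and has one vertex for each
unnormed nonterminal, except that $X$ and $Y$ share a vertex. It works in
rounds, and it has five kinds of \emph{updates}:
\begin{itemize}
\item a \emph{split} adds an aligned pair of primes to $\calS$ and resets
$\calD$ to the initial diagram;
\item a \emph{new vertex} is added together with two edges leaving it;
\item a \emph{new edge} is added between existing vertices;
\item a \emph{merge} identifies two distinct vertices; whenever two edges
leaving the resulting vertex start with the same prime, one of them is deleted;
\item a \emph{cut} replaces an edge $(x,\lambda,y)$ with an edge
$(x,\kappa,z)$, where $\kappa$ is a nonempty prefix of $\lambda$ and
$|\kappa|\leq\frac23|\lambda|$.
\end{itemize}
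\emph{Each update ends the current round at once}, including all pending
procedure calls. An update may discard valid information. This does no harm,
since the next round examines all conditions anew.

A diagram is \emph{reduced} if no two distinct edges with the same target have
labels one of which is a suffix of the other. Every round begins by trying to
achieve this.

\bigskip\noindent
\textsc{Reduce}. Put $F=\emptyset$ and sort the edges by nondecreasing length
of their labels. For each edge $(x,\lambda,y)$ in this order do the following.
\begin{enumerate}[(R1)]
\item Find the longest suffix of $\lambda$ that labels a path of edges from $F$
ending in $y$. Let $z$ be the start of this path, and let $\kappa$ be the rest
of $\lambda$.
\item If $\kappa=\varepsilon$, merge $x$ and $z$.
\item Replace the edge with $(x,\kappa,z)$. If $|\kappa|\leq\frac23|\lambda|$,
this is a cut. Otherwise it does not count as an update, and we go on.
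\item If $F$ contains an edge $(x',\kappa'\kappa,z)$, cut it to
$(x',\kappa',x)$. Otherwise add $(x,\kappa,z)$ to $F$.
\end{enumerate}

The next procedure gets two terms that should denote bisimilar states, and
looks for a vertex that denotes such a state.

\bigskip\noindent
\textsc{Locate}$(\mu_1\cdot y_1,\mu_2\cdot y_2)$, where $\mu_1,\mu_2$ have no
common nonempty prefix.
\begin{enumerate}[(L1)]
\item If $\mu_1=\varepsilon$, return $y_1$. If $\mu_2=\varepsilon$, return
$y_2$.
\item Otherwise let $A<B$ be the first primes of the two strings. If $(A,B)$ is
aligned, perform the split with $(A,B)$.
\item If some vertex has an outgoing edge starting with $A$ and one starting
with $B$, return it.
\item Add a new vertex $z$ with the edges $(z,\mu_1,y_1)$ and $(z,\mu_2,y_2)$.
\end{enumerate}

The third procedure gets a string that should label a path from $x$ to $y$.

\bigskip\noindent
\textsc{Follow}$(x,\mu,y)$.
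\begin{enumerate}[(F1)]
\item Find the longest prefix of $\mu$ that labels a path from $x$. Let $x'$ be
the end of this path, and let $\nu$ be the rest of $\mu$.
\item If $\nu=\varepsilon$, then return if $x'=y$, and merge $x'$ and $y$
otherwise.
\item If no edge leaving $x'$ starts with the first prime of $\nu$, add the new
edge $(x',\nu,y)$.
\item Otherwise let $(x',\lambda,y')$ be this edge. Write
$\lambda=\kappa\lambda'$ and $\nu=\kappa\nu'$, where $\kappa$ is the longest
common prefix; thus $\kappa\neq\varepsilon$ and $\lambda'\neq\varepsilon$. Let
$z=\textsc{Locate}(\lambda'\cdot y',\nu'\cdot y)$.
\item If $|\kappa|\leq\frac23|\lambda|$, cut the edge to $(x',\kappa,z)$.
Otherwise call \textsc{Follow}$(z,\lambda',y')$.
\end{enumerate}

\noindent
\emph{Remark.} Step (F5) is the crux. Replacing the edge with $(x',\kappa,z)$
would always be correct, but small gains of this kind could be repeated
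exponentially often. So if only a short piece $\lambda'$ would be removed, we
leave the edge as it is and follow that piece instead.

\bigskip\noindent
\textsc{Round}.
\begin{enumerate}[(1)]
\item Call \textsc{Reduce}.
\item Go through all requirements in (C1) and (C2).
\begin{enumerate}[(a)]
\item Reject if two sets of enabled actions differ, or if exactly one of
$\alpha,\beta$ in (C1) is normed.
\item If $g(\alpha\gamma_{AB})\neq g(\beta)$ for normed $\alpha,\beta$ in (C1),
remove the longest common prefix of these two strings. If both remainders are
nonempty and their first primes, taken in the order $<$, form an aligned pair,
perform the split with this pair. Otherwise reject.
\item If two terms are required to be joined, write them as
$\kappa\mu_1\cdot y_1$ and $\kappa\mu_2\cdot y_2$ with $\kappa$ as long as
possible. Let $z=\textsc{Locate}(\mu_1\cdot y_1,\mu_2\cdot y_2)$, and call
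\textsc{Follow}$(z,\mu_1,y_1)$ and \textsc{Follow}$(z,\mu_2,y_2)$.
\end{enumerate}
\item Accept.
\end{enumerate}

All changes preserve the two requirements on diagrams, as well as
$\loc(X)=\loc(Y)$. The next proposition does not depend on whether $X\sim Y$.

\begin{prop}\label{prop:procedures}\hfill
\begin{enumerate}[\em(1)]
\item During \textsc{Reduce}, the edges in $F$ satisfy the condition for
reduced diagrams. Step \textup{(R2)} merges distinct vertices, and the
replacement in \textup{(R4)} is a cut. If \textsc{Reduce} makes no update, it
leaves a reduced diagram.
\item In a reduced diagram, \textsc{Follow}$(x,\mu,y)$ makes at most
$\log_2(|\mu|+1)$ nested calls of itself. It makes an update unless $\mu$
labels a path from $x$ to $y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\kappa=\varepsilon$ and $x=z$, then an edge of $F$ leaves $x$ and starts
with the same prime as $\lambda$. This is impossible, since $(x,\lambda,y)$ is
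not in $F$.

By the maximality in (R1), no edge of $F$ with target $z$ has a label that is a
suffix of $\kappa$. Step (R4) tests the converse, so adding $(x,\kappa,z)$
keeps the condition on $F$. We also see that $\kappa'\neq\varepsilon$ in (R4).
The sorting ensures $|\kappa'\kappa|\leq|\lambda|$, and we have
$|\kappa|>\frac23|\lambda|$; hence $|\kappa'|<\frac13|\kappa'\kappa|$. If no
update is made, then at the end $F$ contains all edges.

(2) At the call in (F5) we have
$1\leq|\lambda'|<\frac12|\kappa|\leq\frac12|\mu|$, which bounds the nesting.
The string $\lambda'$ labels no path ending in $y'$. Otherwise the last edge of
such a path would have the target $y'$ and a label that is a proper suffix of
$\lambda$, contrary to reducedness. So a nested call never returns in (F2), and
the innermost one makes an update. The only way to avoid an update is thus to
return in (F2) of the outermost call.
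\end{proof}

\begin{lem}[Soundness]\label{lem:sound}
If the algorithm accepts then $X\sim Y$.
\end{lem}

\begin{proof}
The accepting round makes no update. Hence the diagram is reduced after Step 1
and does not change afterwards. By Prop.~\ref{prop:procedures}(2), all pairs of
terms examined in Step 2(c) are joined. So $(\calS,\calD)$ is closed, and
Prop.~\ref{prop:closed} applies.
\end{proof}

\subsection{Completeness and running time}\label{subsec:compl}

\begin{lem}[Completeness]\label{lem:complete}
If $X\sim Y$ then the algorithm does not reject.
\end{lem}

\begin{proof}
We maintain a valuation for which $(\calS,\calD,\val)$ is $\omega$-correct. For
the initial diagram we put $\val(\loc(U))=U$, choosing $X$ for the common
vertex of $X$ and $Y$. This works since $X\sim Y$.

\emph{The procedure} \textsc{Reduce}. By Prop.~\ref{prop:correct}(3) we have
$\val(x)\sim\kappa\,\val(z)$ after (R1). This justifies (R2) and (R3). In (R4)
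we have $\val(x')\sim\kappa'\kappa\,\val(z)\sim\kappa'\,\val(x)$.

\emph{The procedure} \textsc{Locate}. Suppose that it is called with terms
$t_1,t_2$ such that $\sem{t_1}\sim\sem{t_2}$. We claim that an update preserves
$\omega$-correctness, and that a returned vertex $z$ satisfies
$\val(z)\sim\sem{t_1}$. This is clear in (L1). In (L2) the new pair is correct
by Lemma~\ref{lem:heads}(1). In (L3) we have $\val(z)\sim A\sigma'\sim B\tau'$
for some $\sigma',\tau'$, and Lemma~\ref{lem:heads}(2) gives the claim. In (L4)
we put $\val(z)=\sem{t_1}$.

\emph{The procedure} \textsc{Follow}. Suppose that it is called with
$\val(x)\sim\mu\,\val(y)$. By Prop.~\ref{prop:correct}(3) and cancellation we
get $\val(x')\sim\nu\,\val(y)$, which justifies (F2) and (F3). In (F4),
cancelling $\kappa$ gives $\lambda'\,\val(y')\sim\nu'\,\val(y)$, as
\textsc{Locate} requires. A returned vertex satisfies
$\val(z)\sim\lambda'\,\val(y')$, and hence $\val(x')\sim\kappa\,\val(z)$. These
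two facts justify the nested call and the cut in (F5), respectively.

\emph{Step 2 of a round.} Bisimilar states enable the same actions, and by
determinism their $a$-successors are bisimilar. In particular we have
$\alpha\gamma_{AB}\sim\beta$ in (C1), so there is no rejection in 2(a). In 2(b)
the two strings of primes are bisimilar by Prop.~\ref{prop:correct}(1). They
have equal norms, so neither is a proper prefix of the other, and the
remainders are bisimilar by cancellation. By Lemma~\ref{lem:heads}(3,1) the
first primes form an aligned pair, and the split is correct. In 2(c) the two
terms denote bisimilar states by Prop.~\ref{prop:correct}(1,2). After
cancelling $\kappa$ we see that the three calls satisfy the assumptions made
above.
\end{proof}

Steps (R1) and (F1) follow exponentially long strings through the diagram. We
use the next lemma for them. Je\.z~\cite{Jez14} showed that it is decidable in
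polynomial time whether a deterministic automaton with compressed labels
accepts a compressed string. We also need to know where an unsuccessful run
stops.

\begin{lem}\label{lem:read}
Consider a finite directed graph whose edges are labelled with nonempty
compressed strings, so that for any two distinct edges with the same source
neither label is a prefix of the other. Given such a graph, a vertex $x$, and a
compressed string $u$, we can compute in polynomial time the length of the
longest prefix of $u$ that labels a path from $x$, and the end of this path.
\end{lem}

We postpone the proof to Subsection~\ref{subsec:read}.

\begin{lem}\label{lem:time}
On every input the algorithm halts in polynomial time.
\end{lem}

\begin{proof}
Let $n=|\calN|$. Each split removes a prime, so there are at most $n$ splits.
It thus suffices to consider a sequence of rounds with a fixed $\calS$,
starting from the initial diagram. Each round that does not halt ends with an
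update.

\emph{New vertices, merges, and new edges.} Say that a vertex \emph{has} a
prime if one of its outgoing edges starts with this prime. A vertex never loses
a prime, and a merged vertex has all primes of its two constituents. A new
vertex has two primes that no earlier vertex had together. So there are at most
$n^2$ new vertices, and hence at most $2n^2$ merges.

Now count the pairs $(x,A)$ where $x$ does not have the prime $A$. Initially
there are at most $n^2$ of them. A new vertex adds at most $n$, a new edge
removes one, and no other change increases their number. So there are at most
$2n^3$ new edges. Together with the edges of new vertices, at most $K=4n^3$
edges are ever created. Here we regard a shortened edge as the same edge.

\emph{The size of the labels.} Let $\calW$ be the set of strings $g(\alpha')$,
where $\alpha'$ is the longest normed prefix of the right-hand side of a rule.
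They are compressed strings of polynomial size, and their lengths are bounded
by a number $W\geq1$ that is at most exponential. The string in a term
$\langle\alpha\rangle$ or $p^a$ is an element of $\calW$, possibly followed by a
suffix of a label. Each string that becomes a label is a factor of such a
string or of a current label. By induction, after $k$ edges have been created,
every label is a concatenation of at most $k$ factors of strings from $\calW$.
We store the labels in this form, giving each factor by its positions. They are
then compressed strings of polynomial size, and their length is at most $KW$.

\emph{Cuts.} The label of an edge never gets longer, and a cut multiplies its
length by at most $\frac23$. So there are at most $K\log_{3/2}(KW)$ cuts, which
is polynomial.

\emph{One round.} There are polynomially many requirements in (C1) and (C2),
and Prop.~\ref{prop:procedures}(2) bounds the number of calls for each of them.
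Step (F1) is an instance of Lemma~\ref{lem:read}. So is (R1), for the graph $F$
with all edges and labels reversed; the assumption of the lemma holds by
Prop.~\ref{prop:procedures}(1). All other steps are covered by
Fact~\ref{fact:ops} and Prop.~\ref{prop:aligned}.
\end{proof}

Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:time} give
Theorem~\ref{th:main}, once Lemma~\ref{lem:read} is proved.

\subsection{Proof of Lemma~\ref{lem:read}}\label{subsec:read}

We assume $u\neq\varepsilon$ and compute the symbols and rules of the sequence
$u_0,\dots,u_H$ from Fact~\ref{fact:recomp}. Each symbol $s$ stands for a
string $\hat s$ over the original alphabet. Its \emph{level} is the least $j$
such that $s$ occurs in $u_j$. Each occurrence of $s$ in the derivation tree of
$u$ is an occurrence in $u_j$ for this $j$.

We number the positions between the letters of $u$, including both ends, by
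$0,\dots,|u|$. A \emph{$j$-boundary} is a position where a symbol of $u_j$
begins or ends. Every $(j{+}1)$-boundary is a $j$-boundary. Whether the boundary
between two adjacent symbols of $u_j$ remains a $(j{+}1)$-boundary depends only
on these two symbols. This yields the following form of the local consistency
of recompression (cf.~\cite{I17}).

\begin{prop}\label{prop:offsets}
For each nonempty string $e$ and each $j\leq H$ there is a set $O_j(e)$ of at
most $2j+2$ numbers with the following property. If $e$ occurs in $u$ between
the positions $p$ and $p+|e|$, and the greatest $j$-boundary $t<p+|e|$
satisfies $t\geq p$, then $t-p\in O_j(e)$.
\end{prop}

\begin{proof}
By induction on $j$ we construct a set $B_j$ of at most $2j$ numbers, and
possibly a \emph{core} $(l,r,m)$, where $0\leq l\leq r\leq|e|$ and $m$ is a
string of symbols. For every occurrence of $e$, starting at $p$, we ensure:
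\begin{itemize}
\item if there is a core, then $p+l$ and $p+r$ are $j$-boundaries, and the part
of $u_j$ between them is $m$;
\item each $j$-boundary in $[p,p+|e|]$ lies in $p+B_j$ or, if there is a core,
in $[p+l,p+r]$.
\end{itemize}
For $j=0$ we take $B_0=\emptyset$ and the core $(0,|e|,e)$. If there is no core
for $j$, we put $B_{j+1}=B_j$ and there is no core for $j+1$. Otherwise we put
$B_{j+1}=B_j\cup\{l,r\}$. The string $m$ determines which of the $j$-boundaries
strictly between $p+l$ and $p+r$ are $(j{+}1)$-boundaries, independently of
$p$. If there are none, there is no core for $j+1$. Otherwise the new core
reaches from the first of them to the last, and the symbols of $u_{j+1}$ in it
are again determined by $m$.

The boundary $t$ from the statement thus lies in $p+B_j$ or in $[p+l,p+r]$. In
the latter case it is $p+r$ if $r<|e|$, and it is the start of the last symbol
of $m$ if $r=|e|$.
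\end{proof}

We regard the graph as a deterministic automaton that reads letters. Its
\emph{configurations} are the pairs $(y,v)$, where $y$ is a vertex and $v$ is
empty or a proper prefix of the label of an edge leaving $y$. A letter $c$
leads from $(y,v)$ to $(y',\varepsilon)$ if $(y,vc,y')$ is an edge; we then say
that this edge is \emph{completed}. It leads to $(y,vc)$ if this pair is a
configuration. Otherwise the automaton is stuck. By the assumption on the
labels, these cases exclude each other. If the run on $u$ from
$(x,\varepsilon)$ reads $i$ letters and ends in $(y,v)$, then the required
answer is $i-|v|$ and $y$.

We represent $v$ by an edge and a length. Given a configuration $(y,v)$ and a
compressed string $h$, we can compare $vh$ with the labels of the edges leaving
$y$. In polynomial time we thus find the first moment at which reading $h$
completes an edge. If there is no such moment, we find the number of letters
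read and the final configuration. We call this a \emph{direct step}.

For a configuration $q$ and a symbol $s$, the procedure \textsc{Read}$(q,s)$
returns the number of letters of $\hat s$ that are read from $q$, and the final
configuration. It first makes a direct step. This gives the result if no edge
is completed, or if $s$ is a letter. Otherwise it returns the stored result for
$(q,s)$ if there is one. If not, it computes and stores the result as follows,
stopping whenever the automaton is stuck.
\begin{itemize}
\item If $s\to cd$, it calls \textsc{Read} for $c$ and then for $d$.
\item If $s\to c^k$, it repeats the following. It makes a direct step on all
remaining copies of $\hat c$. If no edge is completed, this gives the result.
Otherwise it skips to the start of the copy in which the first edge is
completed, obtaining a configuration $q'$, and calls \textsc{Read}$(q',c)$. The
first time some $q'$ reappears, the run has become periodic, and as many whole
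periods as fit into the remaining copies are skipped.
\end{itemize}
We call \textsc{Read} with $(x,\varepsilon)$ and the symbol $u_H$. It clearly
returns the right result, and it remains to bound its running time.

Each call \textsc{Read}$(q,s)$ corresponds to an occurrence of $s$ in the
derivation tree, starting at some position $t$, at which the run on $u$ is in
the configuration $q$. Suppose that this call completes an edge, and let
$(y,e,y')$ be the first edge it completes. Then $e$ occurs in $u$ between
positions $p$ and $p+|e|$, where
\[
p\leq t<p+|e|\leq t+|\hat s| .
\]
So $t$ is the greatest $j$-boundary below $p+|e|$, where $j$ is the level of
$s$. By Prop.~\ref{prop:offsets} we have $t-p\in O_j(e)$. The configuration $q$
is determined by the edge and by $t-p$.

Hence, for each symbol $s$, at most $Q=(2H+2)E$ configurations occur in calls
that complete an edge, where $E$ is the number of edges. In the loop for
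$s\to c^k$ some $q'$ therefore reappears within $Q+1$ iterations. After the
skip less than one period remains, which takes at most $Q+1$ further
iterations. Only polynomially many results are ever computed and stored, and
each of them needs polynomially many direct steps and calls. This proves
Lemma~\ref{lem:read}, and with it Theorem~\ref{th:main}.\qed

\section{Determinacy and regularity of BPA processes}\label{sec:det}

Now let $\calG$ be an arbitrary BPA system. A state is \emph{determinate} if
for each state $\sigma$ reachable from it, and for each action $a$, all
$a$-successors of $\sigma$ are bisimilar. It is \emph{regular} if it is
bisimilar to a state of a finite transition system. Both properties are
invariant under bisimilarity, and all states of a deterministic system are
determinate. Regularity is known to be decidable for BPA~\cite{BCS96}.

\begin{thm}\label{th:det}
Given a BPA system and a nonterminal $X$, it is decidable in polynomial time
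whether $X$ is determinate. If $X$ is determinate, then it is decidable in
polynomial time
\begin{enumerate}[\em(1)]
\item whether $X\sim Y$, for an arbitrary nonterminal $Y$, and
\item whether $X$ is regular.
\end{enumerate}
\end{thm}

The normalization in Subsection~\ref{subsec:notions} does not affect these
questions, so we again assume that each nonterminal has a rule. For each pair
$(A,a)$ that has some rule we \emph{retain} one rule $A\gt{a}\alpha_{A,a}$.
The retained rules form a deterministic system $\calG_0$. We write $\bar\sigma$
for the string $\sigma$ taken as a state of $\calG_0$, and $\sigma\approx\tau$
for $\bar\sigma\sim\bar\tau$. By Theorem~\ref{th:main} we can decide $\approx$
on finite strings in polynomial time. Let $\Tails(A)$ be the set of all $\beta$
such that $A\beta$ is reachable from $X$ in $\calG$.

\begin{prop}\label{prop:determinate}
The nonterminal $X$ is determinate iff
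\begin{equation}\label{eq:det}
\alpha\beta\approx\alpha_{A,a}\beta\quad
\text{for all rules $A\gt{a}\alpha$ of $\calG$ and all $\beta\in\Tails(A)$.}
\end{equation}
In this case $X\sim\bar X$.
\end{prop}

\begin{proof}
Assume (\ref{eq:det}), and consider the pairs $(\sigma,\bar\tau)$ where $\sigma$
is reachable from $X$ and $\sigma\approx\tau$. They form a bisimulation, since
every $a$-successor of $\sigma$ is related by $\approx$ to its retained
$a$-successor. Hence $\sigma\sim\bar\sigma$ for all reachable $\sigma$, and
(\ref{eq:det}) then says that $X$ is determinate.

Assume that $X$ is determinate, and consider the pairs $(\sigma,\bar\tau)$ where
$\tau$ is reachable from $X$ and $\sigma\sim\tau$. They form a bisimulation,
since every $a$-successor of $\tau$ is bisimilar to its retained $a$-successor.
Hence again $\tau\sim\bar\tau$ for all reachable $\tau$, and (\ref{eq:det})
follows from $\alpha\beta\sim\alpha_{A,a}\beta$.
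\end{proof}

The \emph{tail graph} has the vertex set $\calN$. It has an edge from $C$ to
$A$ with label $\delta$ for each rule $C\gt{a}\alpha'A\delta$ of $\calG$ where
$\alpha'$ is normed in $\calG$. The set $\Tails(A)$ consists of the strings
$\delta_k\cdots\delta_1$ where $\delta_1,\dots,\delta_k$ are the labels along a
path from $X$ to $A$. Indeed, these strings are clearly tails. Conversely, an
induction on the number of transitions shows that $\beta$ has this form
whenever $\sigma A\beta$ is reachable and $\sigma$ is normed.

\begin{prop}\label{prop:sample}
In polynomial time we can compute sets $T_A\subseteq\Tails(A)$ such that either
$T_A$ consists of two strings not related by $\approx$, or $|T_A|\leq1$ and
each element of $\Tails(A)$ is related by $\approx$ to an element of $T_A$.
\end{prop}

\begin{proof}
We start with $T_X=\{\varepsilon\}$ and with all other sets empty. Suppose
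there are an edge from $C$ to $A$ with label $\delta$, and $\beta\in T_C$, such
that $|T_A|<2$ and $\delta\beta$ is related to no element of $T_A$. Then we add
$\delta\beta$ to $T_A$, and we repeat this as long as possible. There are at
most $2|\calN|$ additions, so all strings have polynomial length.

We verify the claim for sets with $|T_A|\leq1$ by induction on the length of a
path from $X$. The empty path is covered by $\varepsilon\in T_X$. Consider a
tail $\delta\beta\in\Tails(A)$, where $\beta\in\Tails(C)$. By the induction
hypothesis $T_C$ is nonempty. As no addition is possible, $T_A$ has one element,
and it is related to $\delta\beta'$ for each $\beta'\in T_C$. If
$T_C=\{\beta'\}$ then $\beta\approx\beta'$. If $|T_C|=2$ then, by cancellation,
$\delta$ is unnormed in $\calG_0$. In both cases
$\delta\beta\approx\delta\beta'$ for $\beta'\in T_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
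It suffices to check (\ref{eq:det}) for $\beta\in T_A$. If $|T_A|\leq1$, this is
clear. If $|T_A|=2$, the two checks give $\alpha\approx\alpha_{A,a}$ by
Prop.~\ref{prop:cancel}(3), and thus (\ref{eq:det}) holds for all $\beta$.

(1) If $Y$ is not determinate then $X\not\sim Y$. Otherwise $X\sim Y$ iff
$X\approx Y$, by Prop.~\ref{prop:determinate}.

(2) Since $X\sim\bar X$, we may assume $\calG=\calG_0$. A \emph{pump} at $A$ is
a nonempty normed string $\delta_k\cdots\delta_1$, where
$\delta_1,\dots,\delta_k$ are the labels along a closed path from $A$ to $A$.
The existence of a pump can be read off the strongly connected components of
the subgraph formed by the edges with normed labels. We claim that $X$ is
regular iff $|T_A|\leq1$ for each normed $A$ that has a pump.

Let $X$ be regular, let $\gamma$ be a pump at a normed $A$, and let
$\beta\in\Tails(A)$. All states $A\gamma^i\beta$ are reachable, so
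$A\gamma^i\beta\sim A\gamma^j\beta$ for some $i<j$. Cancellation gives
$\beta\sim\gamma^{j-i}\beta$, and hence $\beta\sim\gamma^\omega$. So all tails
of $A$ are bisimilar.

Conversely, assume the condition. The reachable states that are empty or start
with an unnormed nonterminal fall into finitely many bisimilarity classes. So
consider a normed $A$ and a tail $\beta=\delta_k\cdots\delta_1$ given by a path
from $X$ to $A$. Let $\delta_i$ be the last unnormed label on this path; we put
$i=0$ and $\delta_0=\varepsilon$ if there is none. Then
$\beta\sim\delta_k\cdots\delta_i$. An edge with a normed label and a normed
target has a normed source, so all vertices after the $i$-th edge are normed. A
closed subpath in this part spells $\varepsilon$ or a pump. By the condition and
Prop.~\ref{prop:sample}, removing it does not change the class of the tail. We
may thus assume $k-i<|\calN|$, which leaves finitely many classes.
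\end{proof}

\section{Additional remarks}\label{sec:remarks}

For a positive instance, the final splitting and diagram form a self-verifying
basis of polynomial size. Periodic strings, which appear explicitly in the
basis of~\cite{Jan13}, correspond here to cycles of the diagram. We have made
no attempt to optimize the degree of the polynomial.

Determinism is used in two ways. It lets us pass from a pair of bisimilar
states to their successors without a choice, so the algorithm never backtracks.
It also gives cancellation and the uniqueness in Lemma~\ref{lem:heads}(2),
which bounds the number of vertices. We do not improve the bounds for comparing
two BPA processes neither of which is determinate. By~\cite{Kie13},
Theorem~\ref{th:det}(1) cannot be extended to all such pairs. Nor can
equivalence be replaced with inclusion, which is undecidable already for simple
grammars~\cite{Fri76}.

A deterministic BPA system is a deterministic real-time pushdown automaton with
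one control state. Equivalence remains decidable for any number of
states~\cite{Sen01}, but our proof does not extend to that case. A tail is then
a tuple of processes, and an equation between two heads can fix some components
of the tuple while leaving others free. A vertex of a diagram would thus have
to stand for a family of states. We do not know whether polynomial time can be
achieved in this way, even for two control states.

\end{document}
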